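\documentclass[reqno]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\uu}{\underline{u}}
\newcommand{\rd}{\partial}
\newcommand{\oM}{\overline{M}}
\newcommand{\op}{\overline{p}}
\newcommand{\tg}{\tilde{\gamma}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{The optimal regularity of extensions across weak null singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how regular an extension across a weak null singularity can be, with no symmetry assumed of the spacetime or of the extension. If curvature blows up like $\uu^{-2}|\log|\uu||^{-m}$, the type of rate associated with rotating black holes, then a continuous extension with Christoffel symbols in $L\log^aL$ exists if and only if $a<m-1$. If the blow-up does not oscillate, the best possible modulus of continuity is exactly $|\log r|^{1-m}$. For power rates we find the exact H\"older and Sobolev exponents. These thresholds sharpen Sbierski's Lipschitz inextendibility theorem. They follow from estimates valid in every continuous extension, which we prove by combining a Hamilton--Jacobi equation with geometric rigidity on null hypersurfaces.
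\end{abstract}

\tableofcontents

\section{Introduction}

Inside a vacuum black hole which approaches a rotating subextremal Kerr solution, the metric extends continuously across a Cauchy horizon, by a theorem of Dafermos and Luk \cite{DL}. Sbierski \cite{S} proved that blow-up of curvature at such a horizon excludes locally Lipschitz extensions. Gurriaran \cite{Gur} and Luk and Sbierski \cite{LS} have since established the blow-up, under assumptions on the radiation entering the black hole. The horizon is then a \emph{weak null singularity}, and the best regularity of an extension lies somewhere between $C^0$ and $C^{0,1}_\loc$. The problem of giving a geometric meaning to the \emph{rate} of blow-up is posed in \cite{S}.

In this paper we locate the best regularity exactly. Let the singularity be the boundary $\{\uu=0\}$ of a double null foliation, and let $\gamma$ be the metric of the spheres. Our main result, Theorem \ref{Main}, bounds the variation of $\gamma$ in $\uu$ in terms of the modulus of continuity, and separately in terms of the connection, of an \emph{arbitrary} continuous extension. Conversely, if the metric is regular in the directions tangential to the singularity, there is an extension which is as regular as $\gamma$. For logarithmic moduli of continuity this characterises extendibility (Corollary \ref{CorChar}). When the curvature component $R(e_4,e_A,e_4,e_B)$ has a definite rate of blow-up, we obtain the following necessary and sufficient conditions for an extension to exist (Corollary \ref{CorRate} and Lemma \ref{LemRate}).
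\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
curvature & Christoffel symbols & modulus of continuity $\omega$ \\ \hline
$\uu^{-2}|\log|\uu||^{-m}$, \ $m>1$ & $L\log^aL$: \ $a<m-1$ & $\omega(r)\gtrsim|\log r|^{1-m}$ (non-oscillating case)\\
$|\uu|^{\beta-2}$, \ $0<\beta<1$ & $L^q$: \ $q<1/(1-\beta)$ & $\omega(r)=r^a$: \ $a\le\beta$
\end{tabular}
\end{center}
Thus $m$ and $\beta$ can be read off from the regularity of the extensions of the spacetime. In the first row, all H\"older extensions and all extensions in $C^0\cap W^{1,q}_\loc$, $q>1$, are excluded as a by-product.

The Lipschitz inextendibility of weak null singularities was first shown in spherical symmetry \cite{SHol}. The criterion of \cite{S} removed the symmetry, and it has been applied in \cite{Gur}, \cite{LS}, \cite{SSW}. It relies on the fact that a Lipschitz extension induces the expected $C^1$-structure at the boundary \cite{SUni}. Cameron and Sbierski \cite{CS1} showed that this fails for continuous extensions. Below Lipschitz regularity, the closest results are the following two. In \cite{CS2}, the same authors exclude a class of spherically symmetric extensions with Christoffel symbols in $L^s_\loc$. The preprint \cite{OAI} states that the vacuum data near two-ended Kerr data whose development has a future $C^0\cap W^{1,2}_\loc$-extension form a meagre set. That statement is global, whereas ours are local, but it concerns one regularity class. To our knowledge, no matching upper and lower bounds for the regularity of extensions across weak null singularities have appeared outside of symmetry.

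We have to say what an extension \emph{across} the singularity is. In \cite{S} it is one in which a timelike geodesic approaching $\{\uu=0\}$ acquires a limit point. Below Lipschitz regularity this notion is too weak: in Example \ref{ExCusp} we squeeze a logarithmic singularity into the tip of a cusp, and obtain such an extension in $W^{1,q}_\loc$ for all $q<\infty$. We therefore ask that a curve reach the singularity which is timelike in the extension up to and including its endpoint. This is the usual notion of a future boundary point.

The proof of Theorem \ref{Main} makes no use of the $C^1$-structure at the boundary. It has four steps. First, we take a time coordinate $t$ of the extension and use it in place of the null coordinate $u$. The function $u$ then solves a Hamilton--Jacobi equation with almost constant coefficients. Second, we deduce that $u$ is H\"older continuous with exponent as close to $1$ as we like. Here we adapt an idea of Cardaliaguet \cite{Car}.

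The third step contains the main observation. On a level set of $\uu$ the spacetime metric degenerates to $\gamma$, and adding a multiple of $dt^2$ makes it Riemannian. The spatial coordinates of the extension then define an almost isometry between two three-dimensional \emph{Riemannian} spaces, however large the boost between the two coordinate systems may be. The rigidity theorem of John \cite{John} and Friesecke, James and M\"uller \cite{FJM} applies to this map and allows us to compare $\gamma$ on different level sets. Fourth, in the same coordinates $\rd_{\uu}\gamma$ is a divergence plus a Christoffel symbol of the extension, up to terms controlled by the second step.

Two limitations should be kept in mind. Our estimates lose an arbitrarily small power, so if $\rd_{\uu}\gamma$ blows up more slowly than every power of $|\uu|^{-1}$ they do not replace \cite{S}. Also, we do not verify our hypotheses in the spacetimes of \cite{Gur}, \cite{LS}; see Remark \ref{RemAppl}.

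\subsection{Preliminaries}

Manifolds are smooth, and $C,c$ denote positive constants which may change from line to line. A \emph{modulus of continuity} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. Only its values near $0$ matter. Concavity gives $\omega(Cr)\le C\omega(r)$ for $C\ge1$, and $r\le C\omega(r)$ for bounded $r$. By a \emph{Young function} we mean a convex function $\Phi:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$ and satisfies $\Phi(2x)\le C\Phi(x)$. The spaces $L^q$ and $L\log^aL$ correspond to $x^q$ and $x\log^a(e+x)$, with $q\ge1$ and $a\geq0$.

\begin{definition}
A \emph{$C^0$-extension} of $(M,g)$ is a smooth isometric embedding $\iota$ into a Lorentzian manifold $(\hat M,\hat g)$ of the same dimension, with $\hat g$ continuous and $\rd\iota(M)\neq\emptyset$. It is a \emph{$C^\omega$-extension} if, locally in charts, the components of $\hat g$ have a multiple of $\omega$ as a modulus of continuity. It is a \emph{$W^{1,\Phi}$-extension} if they are weakly differentiable with $\Phi(|\rd\hat g|)\in L^1_\loc$.
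\end{definition}

The last condition is equivalent to the same condition on the Christoffel symbols. The proof of the main theorem uses one external result.

\begin{theorem}[{\cite[Theorem 3.1]{FJM}}]\label{ThmFJM}
There is a constant $C$ such that for every ball $B\subseteq\R^3$ and every $Z\in W^{1,2}(B,\R^3)$ there is $A\in SO(3)$ with $\|\nabla Z-A\|_{L^2(B)}\le C\|\mathrm{dist}(\nabla Z,SO(3))\|_{L^2(B)}$.
\end{theorem}

\section{The spacetimes considered and gauge choice}

\subsection{The class of spacetimes}

We work in the gauge of \cite{DL}, \cite{S}. Let $S$ be a closed surface with local coordinates $\theta=(\theta^1,\theta^2)$. Let $M=(-1,1)\times(-1,0)\times S$, with coordinates $(u,\uu,\theta)$, carry the $C^2$ metric
\begin{equation}\label{EqG}
g=-4\Omega^2\,du\,d\uu+\gamma_{AB}(d\theta^A-b^Ad\uu)(d\theta^B-b^Bd\uu)\;.
\end{equation}
Products of one-forms are symmetrised, $\Omega$ is positive and $\gamma$ is positive definite. We put $\oM=(-1,1)\times(-1,0]\times S$ and label the points of $\rd\oM=\{\uu=0\}$ by $(u,\theta)$. A function on $M$ is \emph{locally bounded on $\oM$} if it is bounded near each point of $\oM$. Our standing assumptions are:
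\begin{enumerate}[({A}1)]
\item $\Omega$, $b$, $\gamma$ extend continuously to $\oM$, with $\Omega$ positive and $\gamma$ positive definite.
\item $\rd_u\Omega$, $\rd_ub$, $\rd_u\gamma$ and $\rd_\theta\gamma$ are locally bounded on $\oM$.
\end{enumerate}
To \emph{construct} extensions we also need:
\begin{enumerate}[({A}1)]\setcounter{enumi}{2}
\item $g$ is smooth on $M$, and the first and second derivatives of $\Omega$ and $b$ in $(u,\theta)$ are locally bounded on $\oM$.
\end{enumerate}
None of these conditions involves a derivative in $\uu$.

Let $L=\rd_{\uu}+b^A\rd_{\theta^A}$, $e_4=\Omega^{-2}L$, $e_A=\rd_{\theta^A}$, and let $\chi_{AB}=g(\nabla^g_{e_A}e_4,e_B)$, where $\nabla^g$ is the Levi-Civita connection. For any function $f$ we have
\begin{equation}\label{EqInv}
g^{-1}(df,df)=-\Omega^{-2}\,\rd_uf\cdot Lf+\gamma^{AB}\rd_{\theta^A}f\,\rd_{\theta^B}f\;.
\end{equation}

\subsection{Causality and extensions across the boundary}

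We declare $\rd_u$ to be future directed. By \eqref{EqG}, both $u$ and $\uu$ are then non-decreasing along future directed causal curves.

\begin{definition}\label{DefAcross}
A $C^0$-extension $\iota:M\to\hat M$ is an extension \emph{across} $\op\in\rd\oM$ if there is a smooth timelike curve $\hat\sigma:[-1,0]\to\hat M$ with $\hat\sigma([-1,0))\subseteq\iota(M)$ such that $\sigma=\iota^{-1}\circ\hat\sigma|_{[-1,0)}$ is future directed and converges to $\op$ in $\oM$. We write $\hat p=\hat\sigma(0)$.
\end{definition}

Thus $\hat p$ is a future boundary point in the sense of \cite{S}. The notion is local. If $M$ is a piece of a larger spacetime, then an extension of the latter in which such a curve exists restricts to an extension of $M$ across $\op$. For Lipschitz extensions, under the hypotheses of \cite{S}, Steps 1 and 2 of the proof given there show that the geodesic notion used in that paper implies Definition \ref{DefAcross}.

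\section{The optimal regularity of extensions}

\subsection{Auxiliary results}

H\"older estimates for Hamilton--Jacobi equations which do not depend on the smoothness of the coefficients were obtained in \cite{Car}, \cite{CC} from a reverse H\"older inequality along optimal trajectories. We need a variant with exponent close to $1$. We write $B_R$ for the ball of radius $R$ about a fixed point $z_0\in\R^3$.

\begin{proposition}\label{PropHJ}
For every $\nu\in(0,1)$ there is $\varepsilon>0$ with the following property. Let $U$ be a bounded $C^2$ solution of
\[
U_s+b\cdot\nabla U+\tfrac14G^{ij}U_iU_j=0\qquad\text{on }[s_0,0)\times B_R\;.
\]
Here $b$ and $G$ are $C^1$, $b$ is bounded, and the inverse $G_{ij}$ of $G^{ij}$ lies between $1-\varepsilon$ and $1+\varepsilon$ times a fixed Euclidean inner product. Call the solutions of $\dot\zeta^i=b^i+\frac12G^{ij}U_j$ characteristics. Then there is $s_1\in[s_0,0)$ such that:
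\begin{enumerate}[(i)]
\item every point of $[s_1,0)\times B_{R/2}$ lies on a characteristic $\zeta:[s_1,0)\to B_R$, and $\int|\dot\zeta|^2\,ds\le C$;
\item $|U(s,z)-U(s',z')|\le C(|s-s'|+|z-z'|)^{1-\nu}$ on $[s_1/2,0)\times B_{R/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For every $C^1$ curve $\zeta$, completing the square gives
\begin{equation}\label{EqAction}
\frac{d}{ds}U(s,\zeta(s))\le|\dot\zeta-b|_G^2\;,\qquad\text{with equality along characteristics.}
\end{equation}
Measure velocities with the fixed inner product. By Young's inequality,
\[
(1-2\varepsilon)|\dot\zeta|^2-C\le|\dot\zeta-b|^2_G\le(1+2\varepsilon)|\dot\zeta|^2+C\;.
\]
For a characteristic and an interval $I$ put $E(I)=\int_I|\dot\zeta|^2$. Since $U$ is bounded, $E(I)\le C$. The length of $\zeta|_I$ is therefore at most $C|I|^{1/2}$, which gives (i).

Let $v$ be the mean of $\dot\zeta$ over $I$. Applying \eqref{EqAction} to $\zeta|_I$ and to its chord gives $(1-2\varepsilon)E(I)\le(1+2\varepsilon)|I||v|^2+C|I|$. As $|I||v|^2\le E(I)$, we obtain
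\[
\int_I|\dot\zeta-v|^2=E(I)-|I||v|^2\le4\varepsilon E(I)+C|I|\;.
\]
So every subinterval $I'\subseteq I$ of half the length satisfies
\[
E(I')^{1/2}\le\big(2^{-1/2}+2\sqrt\varepsilon\big)E(I)^{1/2}+C|I|^{1/2}\;.
\]
Put $\mu=\nu/2$ and choose $\varepsilon$ with $2^{-1/2}+2\sqrt\varepsilon\le2^{-(1-\mu)/2}$. Iterating from $[s_1,0)$ gives $E(I)\le C|I|^{1-\mu}$ for all $I\subseteq[s_1,0)$. Hence
\begin{equation}\label{EqDisp}
|\zeta(s)-\zeta(s-d)|\le Cd^{1-\mu/2}\;.
\end{equation}

It suffices to prove (ii) for nearby points. Let $s\ge s_1/2$ and $z,z'\in B_{R/2}$, put $d=|z-z'|$, and let $\zeta$ be the characteristic through $(s,z)$. Apply \eqref{EqAction} to the chord from $(s-d,\zeta(s-d))$ to $(s,z')$. Using \eqref{EqDisp} and the monotonicity of $U$ along $\zeta$, we find
\[
U(s,z')\le U(s-d,\zeta(s-d))+Cd^{1-\mu}\le U(s,z)+Cd^{1-\mu}\;.
\]
By symmetry this is the estimate in $z$. Next let $z\in B_{R/4}$, and let $d$ be small with $s-d\ge s_1/2$. The constant curve gives $U(s,z)\le U(s-d,z)+Cd$. In the other direction, the estimate in $z$ and \eqref{EqDisp} give
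\[
U(s-d,z)\le U(s-d,\zeta(s-d))+Cd^{(1-\mu)(1-\mu/2)}\le U(s,z)+Cd^{1-\nu}\;.\qedhere
\]
\end{proof}

\begin{lemma}\label{LemRig}
For every $\Theta\ge1$ there are $C,\epsilon_0>0$ with the following property. Let $k$ be a constant symmetric matrix with $\Theta^{-1}\le k\le\Theta$, and let $Z\in C^1(B_{\Theta d},\R^3)$ satisfy $|\nabla Z^T\nabla Z-k|\le\epsilon\le\epsilon_0$. Then $\int_{B_d}|\nabla Z-A|\le C\epsilon d^3$ for some constant matrix $A$.
\end{lemma}

\begin{proof}
The $k$-ball of radius $\Theta^{1/2}d$ lies between $B_d$ and $B_{\Theta d}$. After the substitution $z\mapsto k^{1/2}z$ it is round, and $\nabla Z$ is within $C\epsilon$ of $O(3)$. The determinant of $\nabla Z$ does not vanish, so after a reflection $\nabla Z$ is within $C\epsilon$ of $SO(3)$ everywhere. Now apply Theorem \ref{ThmFJM}.
\end{proof}

The next proposition supplies the extensions. It shows that the dependence of $\Omega$ and $b$ on $\uu$ is no obstruction.

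\begin{proposition}\label{PropExist}
Assume (A1)--(A3) and let $\op\in\rd\oM$. If $\gamma$ has modulus of continuity $C\omega$ near $\op$, then there is a $C^\omega$-extension across $\op$. If $\Phi(|\rd\gamma|)$ is integrable near $\op$, then there is a $W^{1,\Phi}$-extension across $\op$.
\end{proposition}

\begin{proof}
Extend $\Omega,b,\gamma$ to $(-1,1)^2\times S$ by making them independent of $\uu$ for $\uu\ge0$. This preserves the assumed regularity of $\gamma$. By (A1), (A3) and interpolation, the first derivatives of $\Omega,b$ in $(u,\theta)$ are continuous in all variables, and they are locally uniformly Lipschitz in $(u,\theta)$. Fix $\uu_0<0$ close to $0$ and define $\Psi(u,\uu,\vartheta)$ and $v(u,\uu,\vartheta)$ by
\[
\rd_{\uu}\Psi=b(u,\uu,\Psi)\;,\qquad\rd_{\uu}v=\Omega^2(u,\uu,\Psi)\;,\qquad(\Psi,v)|_{\uu=\uu_0}=(\vartheta,0)\;.
\]
These functions are $C^1$, and smooth for $\uu<0$. Their derivatives in $(u,\vartheta)$ solve linear equations whose coefficients are bounded and Lipschitz in $(u,\vartheta)$, so they are Lipschitz in all variables.

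Since $\rd_\vartheta\Psi$ is invertible and $\rd_{\uu}v>0$, setting $\theta=\Psi$ defines a $C^1$ chart $(u,v,\vartheta)$ on a small neighbourhood $\mathcal N$ of $\op$. It is smooth on $\mathcal N\cap M$, and
\[
d\theta-b\,d\uu=\rd_u\Psi\,du+\rd_{\vartheta^A}\Psi\,d\vartheta^A\;,\qquad\Omega^2d\uu=dv-\rd_uv\,du-\rd_{\vartheta^A}v\,d\vartheta^A\;.
\]
So in this chart the components of \eqref{EqG} are polynomials in the $\gamma_{AB}$ and in Lipschitz functions. Let $\hat M=M\cup\mathcal N$, with the smooth structure generated by that of $M$ and by the new chart. The metric has the required regularity. Any smooth future directed timelike curve in $\mathcal N$ which ends at $\op$ satisfies Definition \ref{DefAcross}.
\end{proof}

\subsection{The main theorem}

For a matrix valued function $F$ on a subset $V$ of a chart of $\rd\oM$, put
\[
[F]_V:=\max_{|\xi|\le1}\,\inf_V\,\xi^{AB}F_{AB}\;.
\]
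Note that $[F]_V\le|\int F\,d\mu|$ for every probability measure $\mu$ on $V$.

\begin{theorem}\label{Main}
Assume (A1) and (A2), and let $\iota:M\to\hat M$ be a $C^0$-extension across $\op$. Let $\hat B$ be a closed coordinate ball about $\hat p$, and let $\omega$ be a modulus of continuity for the components of $\hat g$ on $\hat B$. Let $W\subseteq\rd\oM$ be a compact neighbourhood of $\op$ contained in one chart, and let $0<\kappa<\frac12$.

Then there is a non-empty open set $V\subseteq W$ with the following property. For every non-empty open $V'\subseteq V$ there are $C,\delta_0>0$ such that for all $-\delta_0\le\uu_1<\uu_2\le0$
\begin{align}
\sup_V|\Delta\gamma|&\le C\omega(\delta^{1-\kappa})+C\delta^{\frac12-\kappa}\;,\label{Est1}\\
[\Delta\gamma]_{V'}&\le C\omega(\delta^{1-\kappa})+C\delta^{1-\kappa}\;,\label{Est2}\\
\int_{\uu_1}^{\uu_2}[\rd_{\uu}\gamma(\cdot,\uu,\cdot)]_{V'}\,d\uu&\le C\int_{\mathcal R}|\rd\hat g|\circ\iota\;\vol+C\delta^{1-\kappa}\;.\label{Est3}
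\end{align}
Here $\delta=\uu_2-\uu_1$, $\Delta\gamma(u,\theta)=\gamma(u,\uu_2,\theta)-\gamma(u,\uu_1,\theta)$, $\vol$ is the volume measure of $g$, and
\[
\mathcal R=\{(u,\theta)\in W,\ \uu_1<\uu<\uu_2\}\cap\iota^{-1}(\hat B)\;.
\]
\end{theorem}

Since $\hat g$ is $C^2$ on $\iota(M)$, the right hand side of \eqref{Est3} is always defined, though it may be infinite. We record two consequences. The first assumes nothing about the form of the singularity.

\begin{corollary}\label{CorChar}
Assume (A1)--(A3). Let $W\subseteq\rd\oM$ be open, and suppose that $\omega(\sqrt r)\le C\omega(r)$ for $r\le1$, as holds for $\omega(r)=|\log r|^{-a}$. Then there is a $C^\omega$-extension across some point of $W$ if and only if $\gamma$ has modulus of continuity $C\omega$ on a neighbourhood in $\oM$ of some point of $W$.
\end{corollary}

For the second we fix a rate
\[
\lambda(r)=r^{\beta-1}|\log r|^{-m}\;,\qquad0\le\beta<1\;,\quad m\ge0\;.
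\]
A \emph{profile} is a continuous family $\Xi_{AB}(\tau,u,\theta)$ of symmetric tensors on $S$, periodic in $\tau\in\R$ with a fixed period, such that $\Xi(\cdot,u,\theta)\not\equiv0$ for a dense set of $(u,\theta)$. It is \emph{non-oscillating} if its mean over $\tau$ is non-zero for a dense set of $(u,\theta)$. This includes all profiles which do not depend on $\tau$.

\begin{corollary}\label{CorRate}
Assume (A1)--(A3), and suppose that for some profile $\Xi$
\begin{equation}\label{EqRate}
\rd_{\uu}\gamma=\lambda(|\uu|)\big(\Xi(\log|\uu|,u,\theta)+o(1)\big)\qquad\text{as }\uu\to0\;,
\end{equation}
locally uniformly in $(u,\theta)$. Then the following holds for every $\op\in\rd\oM$.
\begin{enumerate}[(i)]
\item For any Young function $\Phi$, there is a $W^{1,\Phi}$-extension across $\op$ if and only if $\int_0^{1/2}\Phi(\lambda(r))\,dr<\infty$.
\item Let $\beta>0$ and $0<a\le1$. There is a $C^{0,a}_\loc$-extension across $\op$ if and only if $a\le\beta$.
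\item Let $\beta=0$. If there is a $C^\omega$-extension across $\op$, then $\liminf_{r\to0}\omega(r)|\log r|^m>0$. If $m>1$ and $\Xi$ is non-oscillating, then there is a $C^\omega$-extension across $\op$ if and only if
\[
\liminf_{r\to0}\,\omega(r)|\log r|^{m-1}>0\;.
\]
\end{enumerate}
\end{corollary}

Part (i) gives the middle column of the table in the introduction. Lemma \ref{LemRate} derives \eqref{EqRate} from curvature blow-up. The non-existence statements in both corollaries do not use (A3).

\begin{remark}[Comparison with the assumptions of \cite{S}]
Condition (A1) is assumed in \cite{S}. The bounds on $\rd_u\Omega$, $\rd_ub$ and $\rd_u\gamma$ follow from the bounds on the Ricci coefficients assumed there, while the bound on $\rd_\theta\gamma$ is additional. On the other hand, Theorem \ref{Main} needs no upper bound on $\chi$ or on $\rd_\theta b$. In particular it applies when $\chi$ is not integrable in $\uu$; see Example \ref{ExOsc}.
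\end{remark}

We now prove Theorem \ref{Main}.

\begin{proof}
Put $\nu=\kappa/2$ and take $\varepsilon$ from Proposition \ref{PropHJ}. A smooth change of chart near $\hat p$ multiplies $\omega$ by a constant and replaces $|\rd\hat g|$ by at most $C(1+|\rd\hat g|)$, which does not affect the claim. We may thus use coordinates $(t,x)\in\R\times\R^3$ centred at $\hat p$ in which $\hat g(\hat p)=\mathrm{diag}(-1,1,1,1)$ and the end of $\hat\sigma$ is the curve $t\mapsto(t,0)$, $t\le0$. We parameterise $\sigma$ by $t$ and write
\[
\hat g=-N^2dt^2+h_{ij}(dx^i+n^idt)(dx^j+n^jdt)\;.
\]
Near $\hat p$ the functions $N,h,n$ have modulus of continuity $C\omega$.

Let $\op=(\bar u,\bar\theta)$. Choose a box $Q=\{|u-\bar u|\le r_0,\ |\theta-\bar\theta|\le r_0,\ -r_0\le\uu\le0\}$ with $Q\cap\rd\oM\subseteq W$, and then an open ball $\hat B_r\subseteq\hat B$ about $\hat p$. We take them so small that:
\begin{itemize}
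\item the forms $(4\Omega^2)^{-1}(N^2dt^2+\gamma)$, with $\Omega,\gamma$ evaluated in $Q$ and $N$ in $\hat B_r$, lie between $1-\varepsilon$ and $1+\varepsilon$ times a fixed inner product;
\item the point $\sigma(-r)=:(u_-,\uu_-,\theta_-)$ lies in the interior of $Q$;
\item the straight segments from $(-r,0)$ to the points of $\hat B_{r/4}$ are timelike.
\end{itemize}

\medskip
\textbf{Step 1:} \emph{We show that $(\uu,t,\theta)$ are coordinates on a product region which reaches $\{\uu=0\}$.}

Let $\mathcal O$ be the connected component of $\iota^{-1}(\hat B_{r/4})$ which contains the end of $\sigma$. We first show that
\begin{equation}\label{EqLower}
u\ge u_-\qquad\text{on }\mathcal O\;,
\end{equation}
by a homotopy argument of the kind used in \cite{SSch}. Let $\pi:[0,1]\to\mathcal O$ be a path starting on the end of $\sigma$. Consider the set of parameters up to which the segments from $(-r,0)$ to the points of $\iota\circ\pi$ lie in $\iota(M)$. It contains $0$, and it is open because $\iota(M)$ is open. These segments are timelike and, by continuity, future directed in $M$. They therefore lie in the image of the compact set $\{u_-\le u\le\max_\pi u,\ \uu_-\le\uu\le\max_\pi\uu\}$. So the set of parameters is also closed, and \eqref{EqLower} follows.

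On $\mathcal O$ the function $t$ is smooth and has timelike gradient, so $\rd_ut\neq0$. Since $t$ increases along $\sigma$ and $\mathcal O$ is connected, $\rd_ut>0$. Hence $s:=\uu$ and $z:=(t,\theta^1,\theta^2)$ are local coordinates near each point of $\mathcal O\cap Q$. We write
\[
u=U(s,z)\;,\qquad x=X(s,z)\;,\qquad\tg(s,z)=\gamma(U(s,z),s,\theta)\;,
\]
and note that $U_t>0$. For the rest of the proof, $\rd_s,\rd_t,\rd_A$ refer to these coordinates, and $\nabla$ is the gradient in $z$. As $\iota$ is an isometry,
\[
h_{ij}(dX^i+n^idt)(dX^j+n^jdt)=N^2dt^2-4\Omega^2\,dU\,ds+\tg_{AB}(d\theta^A-b^Ads)(d\theta^B-b^Bds)\;.
\]
Restricting to a level set of $s$ gives the basic identity
\begin{equation}\label{EqIso}
h_{ij}(dX^i+n^idt)(dX^j+n^jdt)=N^2dt^2+\tg=:k\qquad\text{on }\{s=\mathrm{const}\}\;.
\end{equation}
Evaluating on $\rd_s$ instead gives $|\rd_sX|_h^2=|b|^2_\gamma-4\Omega^2U_s$. Finally, by \eqref{EqInv} and implicit differentiation, the equation $g^{-1}(dt,dt)=-N^{-2}$ becomes
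\begin{equation}\label{EqHJ}
U_s+b^AU_A+\Omega^2\big(N^{-2}U_t^2+\tg^{AB}U_AU_B\big)=0\;.
\end{equation}
These three identities imply, with constants which are uniform on $\mathcal O\cap Q$,
\begin{equation}\label{EqBasic}
|\nabla X|\le C\;,\qquad U_s+c\big(|\rd_sX|^2+|\nabla U|^2\big)\le C\;.
\end{equation}

Take $t_0<0$ close to $0$, and let $(s_0,z_0)$ be the coordinates of $\sigma(t_0)$. The implicit function theorem defines $U(s_0,\cdot)$ on a small ball $B$ about $z_0$, on which we may assume $U(s_0,\cdot)\le\bar u+r_0/2$, $|\theta-\bar\theta|\le r_0/2$ and $|(t,X)|\le r/16$. We transport these points along the smooth vector field $\rd_s=\rd_{\uu}-(\rd_{\uu}t/\rd_ut)\rd_u$, which preserves $z$. As long as a flow line stays in $\mathcal O\cap Q$, \eqref{EqLower} and \eqref{EqBasic} give
\[
u_-\le U\le\bar u+r_0/2+C|s_0|\;,\qquad\int|\rd_sX|\,ds\le|s_0|^{1/2}\Big(\int|\rd_sX|^2ds\Big)^{1/2}\le C|s_0|^{1/2}\;,
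\]
with $C$ independent of $t_0$. Since $s_0\to0$ as $t_0\to0$, we can fix $t_0$ so that $U\le\bar u+3r_0/4$ and $|(t,X)|\le r/8$. Over each compact interval in $[s_0,0)$ the flow line then remains in a compact subset of $\mathcal O\cap\mathrm{int}\,Q$, so it exists for all $s\in[s_0,0)$.

Thus $U$ and $X$ are smooth on $[s_0,0)\times B$, and $(s,z)\mapsto(U,s,\theta)$ is a local diffeomorphism into $\mathcal O\cap Q$. It is injective, because $s,t,\theta$ are functions on its image.

\medskip
\textbf{Step 2:} \emph{We prove H\"older estimates for $U$ and $X$, and we find the set $V$.}

Proposition \ref{PropHJ} applies to \eqref{EqHJ} with $G=k/(4\Omega^2)$. After shrinking $B$ and $|s_0|$, the function $U$ is $(1-\nu)$-H\"older continuous on $[s_0,0)\times B$, and so extends to $s=0$. Integrating \eqref{EqBasic} at fixed $z$ and using Cauchy--Schwarz, we obtain for $s_0\le s_1<s_2<0$
\begin{equation}\label{EqHolder}
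\int_{s_1}^{s_2}|\nabla U|^2\,ds\le C(s_2-s_1)^{1-\nu}\;,\qquad|X(s_2,z)-X(s_1,z)|\le C(s_2-s_1)^{1-\nu}\;.
\end{equation}

Let $B'$ be the ball concentric with $B$ of half the radius, and put $y_s(z)=(U(s,z),\theta)\in W$. We claim that there are a non-empty open set $V$ and $\delta_0>0$ with
\begin{equation}\label{EqCover}
V\subseteq y_s(B')\qquad\text{for all }-\delta_0\le s\le0\;.
\end{equation}
Let $(t(s),\theta(s))$, $s_*\le s<0$, be the characteristic starting at $(s_*,z_0)$. It has finite energy, so it has a limit at $s=0$. Also $t(s)$ is increasing, because $U_t>0$. Choose $s_*$ close to $0$ and $t_1<t_0$ close to $t_0$, so that $(t(s),\theta(s))$ and $(t_1,\theta(s))$ stay in a compact subset of $B'$. Put
\[
u_1(s)=U(s,t_1,\theta(s))<u_2(s)=U(s,t(s),\theta(s))\;,\qquad\Lambda(u,s)=\frac{|\dot\theta(s)-b|_\gamma^2}{4\Omega^2}\Big|_{(u,s,\theta(s))}\;.
\]
By \eqref{EqAction}, $\dot u_1\le\Lambda(u_1,s)$ and $\dot u_2\ge\Lambda(u_2,s)$. By (A2), $|\rd_u\Lambda|\le C(1+|\dot\theta|^2)$. Hence
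\[
\frac{d}{ds}\log(u_2-u_1)\ge-C(1+|\dot\theta|^2)\;.
\]
The right hand side is integrable, so $u_1(0)<u_2(0)$. Let $V$ be a small neighbourhood of $\big(\frac12(u_1(0)+u_2(0)),\theta(0)\big)$. By continuity, $U(s,t_1,\theta)<u<U(s,t(0),\theta)$ for $(u,\theta)\in V$ and $s$ close to $0$. The intermediate value theorem now gives \eqref{EqCover}.

\medskip
\textbf{Step 3:} \emph{We prove \eqref{Est1} and \eqref{Est2}.}

By continuity we may assume $\uu_2<0$. Write $s_i=\uu_i$ and
\[
\ell=\delta^{1-\nu}\;,\qquad\varpi=\omega(\ell)+\ell^{1-\nu}\;.
\]
Both are as small as we wish once $\delta_0$ is small.

Fix $s\in\{s_1,s_2\}$ and consider a ball in $B$ whose radius is a fixed multiple of $\ell$. On it, $(t,X)$ varies by at most $C\ell$ and $U$ by at most $C\ell^{1-\nu}$. So $N,h,n$ and $\tg$ vary by at most $C\varpi$. Let $h_*,n_*,k_*$ be the values of $h,n,k$ at the centre. By \eqref{EqIso} and \eqref{EqBasic}, the map $Z=h_*^{1/2}(X+n_*t)$ satisfies
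\[
|\nabla Z^T\nabla Z-k_*|\le C\varpi\;.
\]
Lemma \ref{LemRig} shows that $\nabla X$ has mean oscillation at most $C\varpi$ on balls of radius $2\ell$ away from $\rd B$. The same then holds for the bounded functions
\[
P_{Aj}:=h_{ij}\,\rd_AX^i\;.
\]
Let $\bar P$ be the mollification of $P$ in $z$ at scale $\ell$. On a ball of radius $\ell$, let $P_*$ be the mean of $P$ over the doubled ball. Then $|\bar P-P_*|\le C\varpi$, $|\nabla\bar P|\le C\varpi/\ell$, and the mean of $|P-\bar P|$ is at most $C\varpi$.

Let $z_*\in B'$, and let $\rho\ge\ell$ be at most a quarter of the radius of $B$. Covering $B_\rho(z_*)$ by balls of radius $\ell$, we conclude that
\begin{equation}\label{EqMoll}
|\bar P|\le C\quad\text{and}\quad|\nabla\bar P|\le C\varpi/\ell\quad\text{on }B_\rho(z_*)\;,\qquad\int_{B_\rho(z_*)}|P-\bar P|\le C\rho^3\varpi\;.
\end{equation}

We now compare the two level sets, marked by the superscripts $(1)$ and $(2)$. Put $J=X^{(2)}-X^{(1)}$. By \eqref{EqBasic} and \eqref{EqHolder} we have $|\nabla J|\le C$ and $|J|\le C\ell$, and hence $|h^{(2)}-h^{(1)}|\le C\omega(\ell)$. The angular components of \eqref{EqIso} read $\tg_{AB}=h(\rd_AX,\rd_BX)$, so
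\begin{equation}\label{EqDiff}
\tg^{(2)}_{AB}-\tg^{(1)}_{AB}=(h^{(2)}-h^{(1)})(\rd_AX^{(1)},\rd_BX^{(2)})+P^{(2)}_{Bj}\,\rd_AJ^j+P^{(1)}_{Aj}\,\rd_BJ^j\;.
\end{equation}
Let $\varphi$ be a smooth probability density supported in $B_\rho(z_*)$, with $\varphi\le C\rho^{-3}$ and $|\nabla\varphi|\le C\rho^{-4}$. In each of the last two terms of \eqref{EqDiff} we replace $P$ by $\bar P$ and integrate by parts. By \eqref{EqMoll},
\[
\Big|\int\varphi\,P\,\rd J\Big|\le C\int\varphi\,|P-\bar P|+\int|\nabla(\varphi\bar P)|\,|J|\le C\varpi+C\ell/\rho\;.
\]
Moreover, $\tg^{(2)}-\tg^{(1)}=\Delta\gamma\circ y_{s_1}+O(\ell)$ by (A2) and the H\"older continuity of $U$. As $\ell^{1-\nu}\le\delta^{1-\kappa}$, we have shown that
\begin{equation}\label{EqMaster}
\Big|\int\varphi\cdot\Delta\gamma\circ y_{s_1}\,dz\Big|\le C\omega(\delta^{1-\kappa})+C\delta^{1-\kappa}+C\delta^{1-\nu}/\rho\;,
\end{equation}
with $C$ independent of $z_*$ and $\rho$.

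Given a point of $V$, use \eqref{EqCover} to write it as $y_{s_1}(z_*)$, and take $\rho=\delta^{1/2}$. By (A2), $\Delta\gamma\circ y_{s_1}$ varies by at most $C\rho^{1-\nu}$ on $B_\rho(z_*)$. So \eqref{EqMaster} gives \eqref{Est1}.

Given $V'$, choose $z_*\in B'$ with $y_0(z_*)\in V'$. Fix $\rho$, and then $\delta_0$, so small that
\begin{equation}\label{EqSupp}
y_s(B_\rho(z_*))\subseteq V'\qquad\text{for }-\delta_0\le s\le0\;.
\end{equation}
The left hand side of \eqref{EqMaster} is then at least $[\Delta\gamma]_{V'}$, which gives \eqref{Est2}.

\medskip
\textbf{Step 4:} \emph{We prove \eqref{Est3}.}

In the coordinates $(s,t,\theta)$ we have
\[
g_{tt}=g_{tA}=0\;,\qquad g_{AB}=\tg_{AB}\;,\qquad g_{st}=-2\Omega^2U_t\;,\qquad g_{sA}=-2\Omega^2U_A-\tg_{AB}b^B\;.
\]
The formula for the Christoffel symbols gives
\begin{equation}\label{EqKoszul}
\rd_s\tg_{AB}=\rd_Ag_{sB}+\rd_Bg_{sA}-2g(\nabla^g_{\rd_A}\rd_B,\rd_s)\;.
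\end{equation}
We decompose
\[
\rd_s=g_{st}\big(\mathrm{grad}_g\,t+N^{-2}\rd_t\big)+\tg^{CD}g_{sD}\,\rd_C\;.
\]
To check this, apply $ds$, $dt$ and $g(\rd_A,\cdot)$ to both sides, using $g^{st}g_{st}=1$. The three contributions to the last term of \eqref{EqKoszul} are estimated with \eqref{EqBasic} and (A2). Writing $\hat\Gamma$ for the Christoffel symbols of $\hat g$ in the chart $(t,x)$, we have
\begin{align*}
g(\nabla^g_{\rd_A}\rd_B,\mathrm{grad}_g\,t)&=\hat\Gamma^t_{ij}\,\rd_AX^i\rd_BX^j=O(|\rd\hat g|)\;,\\
g(\nabla^g_{\rd_A}\rd_B,\rd_t)&=-\tfrac12\rd_t\tg_{AB}=O(|\nabla U|)\;,\\
g(\nabla^g_{\rd_A}\rd_B,\rd_C)&=O(|\nabla\tg|)=O(1+|\nabla U|)\;.
\end{align*}
Furthermore $\rd_s\tg=\rd_{\uu}\gamma+U_s\rd_u\gamma$, and $|U_s|\le C(1+|\nabla U|^2)$ by \eqref{EqHJ}. Altogether,
\[
(\rd_{\uu}\gamma_{AB})(U,s,\theta)=\rd_Ag_{sB}+\rd_Bg_{sA}+O\big(U_t|\rd\hat g|+1+|\nabla U|^2\big)\;.
\]
We integrate this against the fixed density $\varphi$ belonging to \eqref{EqSupp}. We move the angular derivatives onto $\varphi$ and use $|g_{sA}|\le C(1+|\nabla U|)$. This gives
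\[
[\rd_{\uu}\gamma(\cdot,s,\cdot)]_{V'}\le C\int_B\big(U_t|\rd\hat g|+1+|\nabla U|^2\big)\,dz\;.
\]
Now integrate in $s$ from $\uu_1$ to $\uu_2$. By \eqref{EqHolder}, the last two terms contribute at most $C\delta^{1-\nu}$. Since $\vol=2\Omega^2\sqrt{\det\gamma}\;U_t\,ds\,dz$ and the coordinates are injective, the first term contributes at most $C\int_{\mathcal R}|\rd\hat g|\,\vol$. This proves \eqref{Est3} and completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorChar}]
One implication is Proposition \ref{PropExist}. For the other, use \eqref{Est1} with $\kappa=\frac14$. Its right hand side is at most $C\omega(\delta^{1/4})\le C\omega(\delta)$. Together with the bounds on $\rd_u\gamma$ and $\rd_\theta\gamma$, this shows that $\gamma$ has modulus of continuity $C\omega$ near the points of $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorRate}]
Near $\op$ we have $|\rd\gamma|\le C\lambda(|\uu|)$, and $\lambda$ is decreasing near $0$. So $\Phi(|\rd\gamma|)$ is integrable if $\Phi(\lambda)$ is. Also $\gamma$ has modulus of continuity $C\int_0^r\lambda$. This is at most $Cr^\beta$ if $\beta>0$, and equals $C|\log r|^{1-m}$ if $\beta=0$ and $m>1$. All the existence statements thus follow from Proposition \ref{PropExist}.

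Conversely, let an extension across $\op$ be given. Take $\kappa<\min\{\frac12,1-\beta\}$, and let $V$ be as in Theorem \ref{Main}. The profile is non-zero at some point of $\R\times V$; let $T$ be its period. By continuity and \eqref{EqRate}, there are a non-empty open set $V'\subseteq V$, a unit matrix $\xi$ and disjoint intervals $I_j=e^{-jT}I_0\subseteq(-1,0)$ of length $\delta_j$ such that
\[
\xi^{AB}\rd_{\uu}\gamma_{AB}\ge c\lambda(\delta_j)\qquad\text{for }(u,\theta)\in V'\;,\ \uu\in I_j\;,\ j\text{ large.}
\]
For $[\uu_1,\uu_2]=I_j$, the left hand sides of \eqref{Est2} and \eqref{Est3} are therefore at least $c\delta_j\lambda(\delta_j)$. The term $\delta_j^{1-\kappa}$ is negligible in comparison. Writing $\mathcal R_j$ for the corresponding regions, we obtain for large $j$
\begin{equation}\label{EqTwo}
\delta_j\lambda(\delta_j)\le C\omega(\delta_j^{1-\kappa})\;,\qquad\lambda(\delta_j)\le\frac{C}{\delta_j}\int_{\mathcal R_j}|\rd\hat g|\,\vol\;.
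\end{equation}
As $\kappa$ is arbitrarily small, the first inequality proves (ii). As $\omega$ is monotone and $\delta_j$ is geometric, it also proves the first claim of (iii).

For (i), note that $\vol(\mathcal R_j)\le C\delta_j$. The second inequality in \eqref{EqTwo}, Jensen's inequality and the doubling property give
\[
\delta_j\Phi(\lambda(\delta_j))\le C\int_{\mathcal R_j}\Phi(|\rd\hat g|)\,\vol\;.
\]
The sets $\iota(\mathcal R_j)\subseteq\hat B$ are disjoint, and on them $\vol$ is comparable to the Lebesgue measure of the chart. For a $W^{1,\Phi}$-extension the sum over $j$ is therefore finite, and hence so is $\int_0^{1/2}\Phi(\lambda)$.

Finally, let $\beta=0$ and $m>1$, and pick $(u,\theta)\in V$ at which the mean $\bar\Xi$ of the profile is non-zero. We integrate \eqref{EqRate} from $-\delta$ to $0$. After an integration by parts, the term $\Xi-\bar\Xi$ contributes only $O(|\log\delta|^{-m})$. Thus
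\[
\gamma(u,0,\theta)-\gamma(u,-\delta,\theta)=\frac{|\log\delta|^{1-m}}{m-1}\big(\bar\Xi(u,\theta)+o(1)\big)\;.
\]
By \eqref{Est1}, $\omega(\delta^{1-\kappa})\ge c|\log\delta|^{1-m}$ for all small $\delta$. This completes the proof of (iii).
\end{proof}

\section{Examples and counterexamples}

We first give two ways of verifying \eqref{EqRate}. We use the sign convention of \cite{S} for the curvature tensor, so that $R(e_4,e_A,e_4,e_B)$ is the tidal tensor of the geodesic field $e_4$.

\begin{lemma}\label{LemRate}
Assume (A1)--(A3). Then \eqref{EqRate} holds in each of the following situations.
\begin{enumerate}[(a)]
\item The functions $\lambda$ and $\uu\mapsto\sup_{u,\theta}|\chi|_\gamma$ are integrable near $0$, and for some profile $\Pi$ we have, locally uniformly,
\[
R(e_4,e_A,e_4,e_B)=|\uu|^{-1}\lambda(|\uu|)\big(\Pi_{AB}(\log|\uu|,u,\theta)+o(1)\big)\;.
\]
\item $\mathrm{Ric}(g)=0$, the second derivatives of $\gamma$ in $(u,\theta)$ are locally bounded on $\oM$, and \eqref{EqRate} holds on the single hypersurface $\{u=0\}$, with a profile which is non-trivial for a dense set of $\theta$.
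\end{enumerate}
In both cases $\Xi$ is non-oscillating if the given profile is.
\end{lemma}

\begin{proof}
Since $2\Omega^2\chi$ is the Lie derivative of $\gamma$ along $L$, we have $\rd_{\uu}\gamma=2\Omega^2\chi+O(1)$.

(a) The Riccati equation along the integral curves of $L$ reads
\[
L(\chi_{AB})=-\Omega^2R(e_4,e_A,e_4,e_B)+O\big((1+|\chi|)|\chi|\big)\;.
\]
As $|\chi|$ is integrable along these curves, Gr\"onwall's inequality gives $|\chi|\le C\lambda$. The error term is then $O(\lambda^2)=o(\lambda/|\uu|)$. We integrate up to $\uu$, writing the variable of integration as $e^{\tau'}\uu$. The ratio $\lambda(e^{\tau'}|\uu|)/\lambda(|\uu|)$ tends to $e^{(\beta-1)\tau'}$, and it is at most $(1+\tau')^me^{(\beta-1)\tau'}$ while $e^{\tau'}|\uu|\le e^{-1}$. Dominated convergence yields \eqref{EqRate} with
\[
\Xi(\tau,u,\theta)=-2\Omega^4(u,0,\theta)\int_0^\infty e^{(\beta-1)\tau'}\Pi(\tau+\tau',u,\theta)\,d\tau'\;.
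\]
We have $(1-\beta)\Xi-\rd_\tau\Xi=-2\Omega^4\Pi$. So $\Xi$ and its mean are non-trivial wherever $\Pi$ and its mean are.

(b) In vacuum, the null structure equation for $\chi$ in the $u$-direction and the Gauss equation \cite[Chapter 1]{Chr} combine to an equation of the form
\[
\rd_u(\Omega^2\chi)=\mathcal Q\cdot\Omega^2\chi+\mathcal E\;.
\]
Here $\mathcal Q$ is polynomial in $\gamma,\gamma^{-1},\rd_u\gamma$, and $\mathcal E$ involves only $\Omega,b,\gamma$ and their first and second derivatives in $(u,\theta)$. Thus $\mathcal E$ is locally bounded, and $\mathcal Q$ is continuous on $\oM$ by interpolation. It follows that $\Omega^2\chi=\mathcal P\cdot(\Omega^2\chi)|_{u=0}+O(1)$, where the propagator $\mathcal P$ is continuous and invertible on $\oM$. This gives \eqref{EqRate} with $\Xi=\mathcal P|_{\uu=0}\cdot\Xi|_{u=0}$.
\end{proof}

\begin{remark}[Intended applications]\label{RemAppl}
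Part (b) is designed for the vacuum spacetimes without symmetry of Luk \cite{Luk}. Their characteristic data have shear of size $\lambda$ with $\beta=0$, and their geometry stays regular in the tangential directions. Part (a) is designed for black hole interiors, where a Price law tail with exponent $m$ is expected to produce $\beta=0$ and that value of $m$. In \cite{Gur} the exponent is $6$ and the blow-up oscillates. The threshold in Corollary \ref{CorRate}(i) is insensitive to oscillation, and there it would read $a<5$ for $L\log^aL$. We have not translated the estimates of \cite{Luk}, \cite{Gur}, \cite{LS} into the form required here, and we claim no theorem about those particular spacetimes.
\end{remark}

In the following examples $\Omega=1$, $b=0$, and $\gamma$ is independent of $u$, so that (A1)--(A3) are easily checked. We write $\mathring\gamma$ for the round metric on $\mathbb S^2$.

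\begin{example}\label{ExToy}
The toy model in \cite[Section 4]{S} is $\gamma=\varrho^2\mathring\gamma$ with $\varrho=1+(1-\log|\uu|)^{1-m}$ and $m>1$. It satisfies \eqref{EqRate} with $\beta=0$ and $\Xi=-2(m-1)\mathring\gamma$. So the best modulus of continuity of an extension across $\{\uu=0\}$ is $|\log r|^{1-m}$, and the connection can lie in $L\log^aL$ exactly for $a<m-1$.
\end{example}

\begin{example}
Every integrable rate $\lambda$ occurs in vacuum. On $S=\mathbb T^2$, the metric given by $\gamma=\phi^2\big(e^{2f}(d\theta^1)^2+e^{-2f}(d\theta^2)^2\big)$, with $\phi,f$ functions of $\uu$, is Ricci flat if $\phi''=-(f')^2\phi$. Choose $f$ smooth with $f'=\lambda(|\uu|)$ near $0$ and $\int|\uu|(f')^2\,d\uu\le\frac12$. The solution with $\phi(-1)=1$, $\phi'(-1)=0$ decreases to a limit which is at least $\frac12$, and $\phi'=o(\lambda)$. Hence \eqref{EqRate} holds with a constant non-zero profile.
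\end{example}

The next example shows that the two bounds in Corollary \ref{CorRate}(iii) are both attained.

\begin{example}\label{ExOsc}
Let $\gamma=\varrho^2\mathring\gamma$ with $\varrho=2+(1-\log|\uu|)^{-m}\sin\log|\uu|$ and $m>0$. Then \eqref{EqRate} holds with $\beta=0$ and $\Xi=-4\cos\tau\cdot\mathring\gamma$. The function $\varrho$ has modulus of continuity $C|\log r|^{-m}$. To see this for two points at distance $r$, use the size of $\varrho-2$ if both lie in $\{|\uu|\le2\sqrt r\}$, and the size of $\varrho'$ otherwise. By Proposition \ref{PropExist} and Corollary \ref{CorRate}(iii), the best modulus of continuity is $|\log r|^{-m}$. So oscillation gains one logarithm over Example \ref{ExToy}, while the threshold for the connection is unchanged. For $m\le1$ there is a continuous extension across $\{\uu=0\}$, but none with locally integrable Christoffel symbols.
\end{example}

Finally, we show that Definition \ref{DefAcross} cannot be replaced by the requirement that a timelike geodesic have a limit point. The idea of collapsing the generators of the singularity comes from the corner extension of \cite{CS1}.

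\begin{example}\label{ExCusp}
In Example \ref{ExToy}, use $x=\varrho-1\in(0,1)$ as a coordinate. Then $\uu=-\exp(1-x^{-1/(m-1)})$, and $w(x):=-d\uu/dx$ is positive and vanishes to infinite order at $x=0$. With $y=w(x)u$, the spacetime becomes the cusp $\{0<x<1,\ |y|<w(x)\}\times\mathbb S^2$, and
\[
g=4\,dx\,dy-4uw'(x)\,dx^2+(1+x)^2\mathring\gamma\;.
\]
Choose $\psi\in C_c^\infty(\R)$ with $\psi(u)=u$ on $[-1,1]$. Put $H=\psi(y/w)\,w'$ for $x>0$ and $H=0$ for $x\le0$. Then
\[
\hat g=4\,dx\,dy-4H\,dx^2+(1+x)^2\mathring\gamma
\]
is a continuous Lorentzian metric on $(-1,1)\times\R\times\mathbb S^2$ which extends $g$. The derivatives of $H$ are bounded by a power of $1/x$ and are supported in $\{|y|\le Cw(x)\}$. Hence $\hat g\in W^{1,q}_\loc$ for every $q<\infty$, and $\hat g$ is H\"older continuous with every exponent below $1$.

Along a future directed causal curve, $|\dot\theta|^2_{\mathring\gamma}\le4\dot u\,\dot{\uu}$, so the angular component converges. Every timelike geodesic on which $\uu\to0$ therefore has a limit point on $\{x=y=0\}$. Thus the theorem of \cite{S}, in its geodesic formulation, holds for this spacetime in the Lipschitz class and fails in every H\"older or $W^{1,q}$ class below it. There is no conflict with Corollary \ref{CorRate}: the cusp is tangent to the null vector $\rd_x$ at its tip, so no curve inside it is timelike at an endpoint on the tip.
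\end{example}

\end{document}
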